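\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Bk{\mathbf k}
\newcommand\Bn{\mathbf n}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Fl{\bar{\mathbf F}_l}
\newcommand\BD{\mathbb D}
\newcommand\CC{\mathcal C}
\newcommand\DD{\mathcal D}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CG{\mathcal G}
\newcommand\CM{\mathcal M}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CS{\mathcal S}
\newcommand\CX{\mathcal X}
\newcommand\CY{\mathcal Y}
\newcommand\CZ{\mathcal Z}
\newcommand\iv{^{-1}}
\newcommand\pH{{}^pH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\res{res}
\DeclareMathOperator\gr{gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
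\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\claim[2]{\par\medskip\noindent(#1)\ \ #2\par\medskip}
\renewcommand\theenumi{\roman{enumi}}

\begin{document}
\title[Perverse sheaves on the exotic symmetric space]
{Equivariant perverse sheaves on the exotic symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji and Sorlin classified the $l$-adic character sheaves on the exotic
symmetric space $GL_{2n}/Sp_{2n}\times\Bk^{2n}$ and on the enhanced variety
$GL_n\times\Bk^n$, in odd characteristic. We treat all equivariant perverse
sheaves, in every characteristic, with $l$-adic or modular coefficients. On the
exotic symmetric space their category is the direct sum, over $0\le m\le n$, of
the categories of conjugation-equivariant perverse sheaves on
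$GL_m\times GL_{n-m}$. On the enhanced variety the same categories embed as
Serre subcategories which account for all simple objects. We deduce that every
character sheaf on either space lies in the principal series, with no
restriction on the two characteristics other than that they differ.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}
\medskip

Let $\Bk$ be an algebraically closed field and $l$ a prime invertible in $\Bk$.
We study sheaves with coefficients in $\Lambda=\Ql$ or $\Fl$ on the quotient
stacks
\[
\CX=[(GL_{2n}/Sp_{2n}\times\Bk^{2n})/Sp_{2n}],\qquad
\CY=[(GL_n\times\Bk^n)/GL_n],
\]
attached to the exotic symmetric space and to the enhanced variety. Following
Ginzburg [Gi], character sheaves were defined on $\CY$ in [FGT], and on $\CX$ in
[HT] and [SS3]. For $\Bk=\bar{\mathbf F}_p$ with $p$ odd and $\Lambda=\Ql$,
Shoji and Sorlin [SS3, Theorem 6.4, Corollary 6.6] proved that they all belong
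to the principal series, that is, they occur in complexes induced from a torus.
For $\CY$ this was a conjecture of [FGT]. The proof relies on the decomposition
theorem, and it concerns character sheaves only.

This paper removes the restriction to character sheaves, the restriction on $p$
and the restriction on the coefficients. Write $\CM(\CS)$ for the category of
perverse sheaves on a stack $\CS$, and let $\CZ_m$ be the quotient of
$GL_m\times GL_{n-m}$ by its conjugation action. Our main result (Theorem 4.1)
is an equivalence of abelian categories
\[
\CM(\CX)\simeq\bigoplus_{m=0}^n\CM(\CZ_m),
\]
valid for every $\Bk$ and $\Lambda$, including $p=2$, $l=2$ and $l\le n$. For
$\CY$ we show that each $\CM(\CZ_m)$ is a Serre subcategory of $\CM(\CY)$ and
that every simple object lies in exactly one of them (Theorem 2.4). In both
cases the character sheaves correspond to the character sheaves on the $\CZ_m$,
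and they are precisely the constituents of the principal series complexes
(Theorem 5.5). As an application, their characteristic functions form a basis
of the invariant functions over every finite field (Corollary 5.6). For $\CX$
this was obtained in [SS2] for large odd $q$.

The equivalence does not extend to a decomposition of the derived category
(Remark 4.7). For $\CY$ there is no direct sum decomposition even of the abelian
category. There we express the groups $\Ext^1$ in terms of the $\CZ_m$, but we
do not give a presentation of the whole category.

Several ingredients are due to others. The functors $I_m$ of Section 2 come from
[FGT]; that they preserve simplicity for $\Ql$-sheaves on the unipotent variety
is [AH, Proposition 4.6]. The functor $\rho$ of Section 3 is one of the
restriction functors of [SS3, 5.1]. The comparison of exotic and enhanced orbits
goes back to [Ka1] and [AH]. We use the exactness theorem of Bezrukavnikov and
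Yom Din [BY]. The model for our main result is the description of all
equivariant $D$-modules, or $\Ql$-perverse sheaves, on a reductive Lie algebra
by Gunningham [Gu] and by Laumon and Letellier [LL]. Modular analogues of
Lusztig's theory were developed for nilpotent cones in [AHJR] and for Lie
algebras in [Sa].

Our substitute for the decomposition theorem is the following. We define two
induction functors from $\CZ_m$ to $\CX$. A Mackey formula gives a morphism
between them, and duality together with two Chern classes gives a morphism in
the opposite direction. The composite induces an endomorphism of the identity
functor of $\CM(\CZ_m)$. Its invertibility can be tested at regular semisimple
points, where it is a computation for $SL_2$. It follows that the two induction
functors have a common direct summand, and these summands give the equivalence.

\bigskip
\begin{center}{\sc Table of Contents}\end{center}
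\medskip
0. Preliminaries\par
1. Orbits\par
2. Perverse sheaves on the enhanced variety\par
3. Restriction and induction\par
4. Perverse sheaves on the exotic symmetric space\par
5. Classification of character sheaves

\setcounter{section}{-1}
\section{Preliminaries}

\para
All stacks are quotients of varieties by linear algebraic groups. A point means
an isomorphism class of $\Bk$-points. We write $\DD(\CS)$ for the bounded
constructible derived category with its perverse $t$-structure, and $\BD$ for
Verdier duality. Tate twists are omitted. A \emph{constituent} of a complex is a
simple constituent of one of its perverse cohomology sheaves. A complex
\emph{has pieces} $K_d$ if it has a finite filtration by distinguished triangles
with graded terms $K_d$. Our filtrations all come from stratifications, so they
are functorial.

A map $f:[X/\Gamma]\to[X'/\Gamma']$ is called \emph{unipotent} if $X\to X'$ is
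an affine space bundle and $\Gamma\to\Gamma'$ is smooth and surjective with
connected unipotent kernel. Such a map is smooth. If $r$ is its relative
dimension, which may be negative, then $f_!f^*\simeq[-2r]$.

\para
A \emph{module} is a finite dimensional $\Bk[x,x\iv]$-module. The stack of
$n$-dimensional modules is $\CC_n=[GL_n/GL_n]$. For a composition $\Bn$ of $n$,
put $\CC_\Bn=\prod_i\CC_{n_i}$; thus $\CZ_m=\CC_{(m,n-m)}$. A refinement $\Bn'$
of $\Bn$ gives a parabolic subgroup $P$ and a diagram
\[
\CC_{\Bn'}\xleftarrow{\ q\ }[P/P]\xrightarrow{\ \pi\ }\CC_\Bn,
\]
with $\pi$ proper and $q$ unipotent of relative dimension $0$. Put
$\ind=\pi_!q^*$ and $\res=q_!\pi^*$. Then $\res$ is left adjoint to $\ind$, and
$\ind$ commutes with $\BD$. Let $\chi$ be the map from $\CC_\Bn$ to the affine
variety of characteristic polynomials of the blocks. Each fibre of $\chi$ has
finitely many points.

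\claim{0.2.1}{The functors $\ind$ and $\res$ are $t$-exact.}

This is the main theorem of [BY], whose argument applies to both choices of
$\Lambda$. Indeed, Lusztig's estimate [L1, Proposition 1.2(a)], applied over the
fibres of $\chi$, gives $2\dim Z\le\dim\pi(Z)+\dim q(Z)$ for every irreducible
locally closed $Z\subset[P/P]$. Hence both functors are right $t$-exact. Left
$t$-exactness follows by duality, since Braden's theorem ([B], [R]) identifies
$\BD\circ\res\circ\BD$ with restriction for the opposite parabolic.

Let $T$ be the diagonal torus of $GL_n$, so that $[T/T]=\CC_{(1^n)}$. Let
$\delta_s$ be the simple perverse sheaf on $[T/T]$ supported at $s\in T$.

\claim{0.2.2}{Every simple perverse sheaf on $\CC_\Bn$ supported in the fibre of
$\chi$ through $s$ is a constituent of $\ind\delta_s$.}

For $\Ql$ this is the Springer correspondence for the centralizer of $s$. It
follows for $\Fl$ by modular reduction [J], because the reduction of $\IC(\CO)$
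is an effective class which contains $\IC(\CO)$.

\begin{lem}
Let $(K_i)$ be a family of objects of $\DD(\CS)$ with the following properties.
\begin{enumerate}
\item Each $K_i$ has irreducible support, and is a simple perverse sheaf on a
dense open subset of its support.
\item Each simple perverse sheaf has the same support as some $K_i$, and is
isomorphic to $K_i$ on a dense open subset of it.
\item $\Hom(K_i,K_j[r])=0$ for $i\ne j$ and $r\le0$.
\end{enumerate}
Then $(K_i)$ is a list of the simple perverse sheaves on $\CS$, without
repetition.
\end{lem}

\begin{proof}
We use noetherian induction on the support $Z$ of $K_i$. Let $U\subset Z$ be as
in (i), and let $u$ be the inclusion of $Z\setminus U$. By induction and (ii),
each simple perverse sheaf supported on $Z\setminus U$ is some $K_j$ with
$j\ne i$. If the top perverse cohomology of $u^*K_i$ were in degree $d\ge0$, a
simple quotient of it would give a nonzero map $K_i\to K_j[-d]$, against (iii).
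Thus $u^*K_i\in\DD^{\le-1}$, and in the same way $u^!K_i\in\DD^{\ge1}$. So $K_i$
is the intermediate extension of $K_i|_U$. The rest follows from (ii) and (iii).
\end{proof}

Let $\CC_\Bn^{\rm rs}\subset\CC_\Bn$ be the open substack on which all $n$
eigenvalues are distinct.

\begin{lem}
Let $\gamma$ be an endomorphism of the identity functor of $\CM(\CC_\Bn)$. If
$\gamma$ is invertible on each simple object supported at a single point of
$\CC_\Bn^{\rm rs}$, then $\gamma$ is invertible.
\end{lem}

\begin{proof}
By Fitting's lemma $\CM(\CC_\Bn)=\CM'\oplus\CM''$, with $\gamma$ invertible on
the objects of $\CM'$ and nilpotent on those of $\CM''$.

Let $E=\IC(Y,\CF)$ be simple, with $Y$ smooth and irreducible, and suppose that
$\chi(Y)$ is not a point. Choose a function $f$, pulled back through $\chi$,
which is nonconstant on $Y$ and has a zero there. Let $j$ be the inclusion of
$Y\setminus f\iv(0)$. Then $\pH^0(j_!\CF[\dim Y])$ has simple head $E$, so it
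lies in the same factor as $E$. Its restriction to $Y$ contains the perverse
sheaf $\CF|_{f=0}[\dim Y-1]$. Hence this factor contains a simple object whose
support meets $Y$ and has an image of smaller dimension under $\chi$. By
iteration, each simple $E$ lies in the same factor as a simple object supported
in one fibre of $\chi$. If the support of $E$ meets $\CC_\Bn^{\rm rs}$, we can
take $Y\subset\CC_\Bn^{\rm rs}$ at each step, and therefore $E\in\CM'$.

By (0.2.2) it remains to show that $\ind\delta_s\in\CM'$ for all $s\in T$.
Choose a smooth locally closed curve in $T\setminus\{s\}$, consisting of
elements with distinct entries, whose closure contains $s$. Let
$N\in\CM([T/T])$ be the extension by zero of the constant perverse sheaf on this
curve. Then $\delta_s$ is a constituent of $N$. The perverse sheaf $\ind N$ is
extended by zero from $\CC_\Bn^{\rm rs}$, so the support of each of its simple
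quotients meets $\CC_\Bn^{\rm rs}$. Hence its component in $\CM''$ is zero. By
(0.2.1), $\ind\delta_s\in\CM'$.
\end{proof}

\section{Orbits}

\para
The stack $\CY$ classifies pairs $(M,v)$, where $M$ is an $n$-dimensional module
and $v\in M$. Put $W(M,v)=\End(M)v$, a submodule of $M$. We use the following
result of Achar--Henderson and Travkin ([AH, Propositions 2.3, 2.8, Corollary
2.9], [T]), applied to each generalized eigenspace.

\claim{1.1.1}{The rule $(M,v)\mapsto(W,M/W)$, where $W=W(M,v)$, is a bijection
from the points of $\CY$ to the points of $\coprod_m\CZ_m$. The group
$\Aut(M,v)$ is connected, of dimension $\dim\Aut W+\dim\Aut(M/W)-\dim W$.}

\para
A \emph{symplectic module} is a module $V$ with a nondegenerate alternating form
$\omega$ such that $\omega(xu,u)=0$ for all $u\in V$. Then $x$ is self-adjoint,
and $\omega(f(x)u,u)=0$ for every polynomial $f$. In every characteristic,
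$g\mapsto gg^*$ identifies $GL_{2n}/Sp_{2n}$ with the variety of such $x$, where
$g^*$ is the adjoint of $g$. So $\CX$ classifies pairs $(V,v)$, where $V$ is a
symplectic module of dimension $2n$ and $v\in V$. Define
\[
\iota:\CY\to\CX,\qquad (M,v)\mapsto(M\oplus M^*,v).
\]
The fibre of $\iota$ over $(V,v)$ is the variety of \emph{splittings}
$V=M\oplus M'$, with $M,M'$ Lagrangian submodules and $v\in M$.

For the known results on these orbits see [Ka1], [Ka2], [AH, Theorem 6.1] and
[SS1]. We prove what we need by an argument valid in all characteristics.

\begin{lem}
\begin{enumerate}
\item Every $(V,v)$ has a splitting.
\item $\Aut(V,v)$ is connected and acts transitively on the splittings. Thus
$\iota$ is bijective on points and has irreducible fibres.
\item If $M\subset V$ is a Lagrangian submodule and $V\simeq M\oplus M$ as
modules, then $M$ has a complement which is a Lagrangian submodule.
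\end{enumerate}
\end{lem}

\begin{proof}
The generalized eigenspaces are orthogonal, so we may assume that $t=x-a$ is
nilpotent for some scalar $a$. Let $e\in V$ have the maximal order $t^j$, and
choose $f$ with $\omega(t^ie,f)=\delta_{i,j-1}$. The submodule $\Pi$ generated
by $e,f$ is nondegenerate and free of rank two over $\Bk[t]/t^j$. By induction,
$V$ is an orthogonal sum of such planes. In each plane the component of $v$ is a
multiple of a generator of a Lagrangian summand. This gives (i). In (iii) we can
take $e\in M$, and then $M=\Bk[t]e\oplus(M\cap\Pi^\perp)$. By the Krull--Schmidt
theorem the hypothesis passes to $M\cap\Pi^\perp\subset\Pi^\perp$, and (iii)
follows by induction.

We prove (ii). For a module $N$ on which $t$ is nilpotent, put
\[
\bar N_j=\ker t^j/(\ker t^{j-1}+t\ker t^{j+1}).
\]
A homomorphism is invertible if and only if it is invertible on each $\bar N_j$.
The form $\omega(t^{j-1}\cdot,\cdot)$ makes $\bar V_j$ a symplectic space, and a
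splitting of $V$ induces Lagrangian decompositions of the $\bar V_j$.

Let $(M,M')$ and $(M_1,M_1')$ be two splittings. For each $j$ choose a
Lagrangian in $\bar V_j$ transversal to the images of both $M$ and $M_1$. It is
the graph of a symmetric matrix $\bar M'_j\to\bar M_j$. Using the same matrices
on dual generators of $M'$ and $M$, we get a homomorphism $M'\to M$ whose graph
$M''$ is a Lagrangian submodule. By construction $M''$ is complementary to both
$M$ and $M_1$.

For a Lagrangian submodule $N$, let $U_N$ be the group of automorphisms of the
symplectic module $V$ which are trivial on $N$ and on $V/N$. It is a vector
group, and it acts simply transitively on the Lagrangian submodules
complementary to $N$. So the three steps
\[
(M,M')\to(M,M'')\to(M_1,M'')\to(M_1,M_1')
\]
are effected by elements of $U_M$, $U_{M''}$ and $U_{M_1}$. The groups $U_M$ and
$U_{M_1}$ fix $v$. The middle element $1+\phi$ satisfies
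$\phi(v)\in M_1\cap M''=0$, so it lies in a linear subgroup of $U_{M''}$ fixing
$v$. Therefore the identity component of $\Aut(V,v)$ is transitive on
splittings. The stabilizer of a splitting is $\Aut(M,v)$, which is connected.
\end{proof}

\section{Perverse sheaves on the enhanced variety}

\para
Let $\CG_m$ be the stack of triples $(M,W,v)$, where $W\subset M$ is a submodule
of dimension $m$ and $v\in W$. Consider
\[
\CZ_m\xleftarrow{\ q\ }\CG_m\xrightarrow{\ \pi\ }\CY,\qquad
q(M,W,v)=(W,M/W),\quad\pi(M,W,v)=(M,v).
\]
Here $\pi$ is proper and $q$ is unipotent of relative dimension $m$. Put
\[
I_m=\pi_!q^*[m],\qquad R_m=q_!\pi^*[m].
\]
Then $I_m$ commutes with $\BD$, and $R_m$ is its left adjoint.

\begin{lem}
The complex $R_jI_mA$ has pieces $\Theta_d(A)[m+j-2d]$, where
$\max(0,m+j-n)\le d\le\min(m,j)$ and $\Theta_d$ is a composite of $\res$, a
permutation of factors and $\ind$. Consequently, for $A\in\CM(\CZ_m)$ and
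$A'\in\CM(\CZ_j)$,
\begin{equation}
\Hom(I_mA,I_jA'[r])=0\qquad\text{if }r<|m-j|.\tag{2.2.1}
\end{equation}
For $r=|m-j|$ this group is $\Hom(\Theta_{\min(m,j)}A,A')$. If $j=m$ and
$r\le1$, then $I_m$ induces an isomorphism
\begin{equation}
\Hom(A,A'[r])\simeq\Hom(I_mA,I_mA'[r]).\tag{2.2.2}
\end{equation}
\end{lem}

\begin{proof}
By base change, $R_jI_mA$ is computed on the stack of $(M,W,W',v)$ with
$\dim W=m$, $\dim W'=j$ and $v\in W\cap W'$. Stratify it by $d=\dim(W\cap W')$.
On a stratum, retain only the four modules $W$, $M/W$, $W'$, $M/W'$, their
induced two-step filtrations, and the identifications of their subquotients.
This is a unipotent map of relative dimension $d$ onto the fibre product of two
stacks of the form $[P/P]$ over $\CC_{(d,m-d,j-d,n-m-j+d)}$. Base change gives
the stated pieces.

The $\Theta_d$ are $t$-exact by (0.2.1). Hence $R_jI_mA\in\DD^{\le-|m-j|}$, with
top cohomology $\Theta_{\min(m,j)}A$. For $j=m$ the closed stratum $W=W'$ gives
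the counit $R_mI_mA\to A$, and the other pieces lie in $\DD^{\le-2}$. The
assertions follow by adjunction.
\end{proof}

\begin{lem}
The family $(I_mA)$, where $0\le m\le n$ and $A$ runs over the simple objects of
$\CM(\CZ_m)$, satisfies conditions {\rm(i)} and {\rm(ii)} of Lemma 0.3.
\end{lem}

\begin{proof}
Let $\CG_m^\circ\subset\CG_m$ be the constructible set on which $W=W(M,v)$. By
(1.1.1), $\pi$ maps $\coprod_m\CG_m^\circ$ bijectively onto $\CY$, and each
fibre of $q$ contains exactly one point of $\CG_m^\circ$. By the dimension
formula in (1.1.1), that point is dense in the fibre.

Let $Y\subset\CZ_m$ be closed and irreducible, and put $Z=\pi(q\iv Y)$. The
irreducible stack $q\iv Y$ has a dense open subset $O$ contained in
$\CG_m^\circ$. The representable map $\pi$ has one-point fibres on $O$, so
$\dim Z=\dim O$. The complement of $O$ has smaller dimension. Hence the proper
map $q\iv Y\to Z$ is a universal homeomorphism over a dense open subset of $Z$.

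Every closed irreducible $Z\subset\CY$ arises in this way. Indeed $W(M,v)$
defines a lift to some $\CG_m$ of a dense open subset of $Z$, and we take for
$Y$ the closure of its image under $q$.

Finally, the fibres of $O\to q(O)$ are connected, and each consists of one point
with connected automorphism group. So a local system on $O$ is constant on the
fibres. Thus $q^*$ is an equivalence between local systems on $q(O)$ and on $O$,
with inverse $R^{2m}q_!$. As $\dim O=\dim Y+m$, both conditions follow by taking
$O$ small enough.
\end{proof}

\begin{thm}
The functor $I_m$ is $t$-exact, and it identifies $\CM(\CZ_m)$ with a full
subcategory $\CM_m(\CY)$ of $\CM(\CY)$ closed under subquotients and extensions.
Every simple object of $\CM(\CY)$ is isomorphic to $I_mA$ for a unique $m$ and a
unique simple $A\in\CM(\CZ_m)$, and all these $I_mA$ are simple.
\end{thm}

\begin{proof}
Condition (iii) of Lemma 0.3 holds by (2.2.1) and (2.2.2). With Lemma 2.3, this
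gives the assertion on simple objects. In particular $I_m$ is $t$-exact. By
(2.2.2) it is fully faithful on perverse sheaves and its image is closed under
extensions. So the image consists of all objects whose constituents are of the
form $I_mA$.
\end{proof}

Objects of $\CM_m(\CY)$ are said to have \emph{type} $m$. There are no nonzero
maps between objects of different types. Lemma 2.2 computes $\Ext^1$ between
objects of any two types.

\section{Restriction and induction}

\para
Let $\CP$ be the stack of $(V,M,v)$, where $M$ is a Lagrangian submodule of the
symplectic module $V$ and $v\in M$. Consider
\[
\CY\xleftarrow{\ q\ }\CP\xrightarrow{\ \pi\ }\CX,\qquad
q(V,M,v)=(M,v),\quad\pi(V,M,v)=(V,v).
\]
The map $\pi$ is proper. A fibre of $q$ is the quotient of the space of
alternating $n\times n$ matrices by the group of symmetric ones, so $q$ is
unipotent of relative dimension $-n$. Put
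\[
\rho=q_!\pi^*:\DD(\CX)\to\DD(\CY).
\]
Its right adjoint is $\rho^R=\pi_!q^*[-2n]$.

\begin{lem}
Let $Z\subset\CX$ be closed. There are a dense open $U\subset Z$ and a locally
constant function $u$ on $\iota\iv U$ with the following property. If $K$ is
supported in $Z$, then $\rho K$ is supported in $\iota\iv Z$, and
$\rho K\simeq\iota^*K[2u]$ on $\iota\iv U$. In particular, $\rho K=0$ implies
$K=0$.
\end{lem}

\begin{proof}
By Lemma 1.3(i), $(V,cv)\simeq(V,v)$ for all $c\in\Bk^\times$. Let
$y=(V,M,v)\in\CP$. Conjugate $x$ by a cocharacter with weight $1$ on $M$ and
weight $-1$ on a Lagrangian complement of the vector space $M$. Passing to the
limit, we see that $\iota q(y)$ lies in the closure of $\pi(y)$. This proves the
assertion on supports.

Choose $U$ so that $\dim\Aut$ is locally constant on it. Then no point of $U$
lies in the closure of another. If $\pi(y)\in Z$ and $\iota q(y)\in U$, it
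follows that $\pi(y)=\iota q(y)$. By Lemma 1.3(iii), $M$ then has a complementary
Lagrangian submodule, so $y$ is the split point $(M\oplus M^*,M,v)$. Shrink $U$
so that $u=\dim U_M$ is locally constant, where $U_M$ is the vector group in the
proof of Lemma 1.3. Over $\iota\iv U$, the reduced stack $\pi\iv Z$ is now the
classifying stack of a vector bundle of rank $u$. On it, $\pi^*K$ is the
pull-back of $\iota^*K$. The formula follows, and the last assertion holds
because $\iota$ is surjective.
\end{proof}

\para
Consider symplectic modules $V$ with a flag of submodules
\[
0=V_0\subset V_1\subset V_2\subset V_3\subset V_4=V,\qquad V_{4-i}=V_i^\perp,
\]
and put $\gr_iV=V_i/V_{i-1}$. Define two stacks of triples $(V,V_\bullet,v)$,
with maps to $\CZ_m$, as follows:
\begin{align*}
\CP_m&:\ \dim V_1=m,&&v\in V_1,&&q=(\gr_1V,\gr_2V);\\
\CP'_m&:\ \dim V_1=n-m,&&v\in V_3,&&q'=(\gr_3V,\gr_4V).
\end{align*}
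The maps $q,q'$ are unipotent, of relative dimensions $m-n$ and $m$. Let
$\pi,\pi'$ be the proper maps to $\CX$, and put
\[
F_m=\pi_!q^*[2m-2n],\qquad F'_m=\pi'_!q'^*[2m].
\]
By base change and by duality for smooth and proper maps,
\begin{equation}
\begin{gathered}
F_mA\simeq\rho^R(I_mA[m]),\\
\BD F_m\BD\simeq F_m[2(n-m)],\qquad \BD F'_m\BD\simeq F'_m[-2m].
\end{gathered}\tag{3.3.1}
\end{equation}

\begin{prop}
Let $d=(d_1,d_2,d_3,d_4)$ run over the quadruples of nonnegative integers with
$d_1+d_4=\dim V_1$ and $d_2+d_3=n-\dim V_1$. There are $t$-exact functors
$\Theta_d,\Theta'_d$ with the following properties.
\begin{enumerate}
\item $\rho F_mA$ has pieces $I_{m-d_4}(\Theta_dA)[m-d_4-2d_3]$, and $\Theta_d$
is the identity if $d_3=d_4=0$.
\item $\rho F'_mA$ has pieces $I_{m+d_1}(\Theta'_dA)[m+d_1+2d_2]$, and
$\Theta'_d$ is the identity if $d_1=d_2=0$.
\end{enumerate}
Each of these functors is a composite of $\res$, a permutation of factors, the
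duality $N\mapsto N^*$ of modules on some factors, and $\ind$.
\end{prop}

\begin{proof}
Put $e=1$ in case (i) and $e=3$ in case (ii). The composite is computed on the
stack of $(V,V_\bullet,M,v)$, where $M$ is a Lagrangian submodule and
$v\in M\cap V_e$. Put $X_i=(M\cap V_i)/(M\cap V_{i-1})$ and stratify by
$d_i=\dim X_i$. The annihilator of $X_i\subset\gr_iV$ is
$X_{5-i}\subset\gr_{5-i}V$. So we have exact sequences
\[
0\to X_i\to\gr_iV\to X_{5-i}^*\to0,
\]
those for $i=3,4$ being dual to those for $i=2,1$. Let $f$ be the map on a
stratum which retains only the filtered module $M$, the vector $v$, and these
sequences.

We claim that $f$ is unipotent of relative dimension $-(d_1+d_2)$. The vector
plays no role here. For fixed $d$ the pairs $(V_\bullet,M)$ of flags of vector
spaces form one $Sp_{2n}$-orbit. Choose a symplectic basis adapted to such a
pair. The stratum is then $[X/\Gamma]$, where $\Gamma\subset Sp_{2n}$ is the
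stabilizer of the pair and $X$ is the variety of operators $x$ preserving it. On
$X$ the map $f$ forgets some matrix entries, which do not affect invertibility.
On $\Gamma$ it kills some root subgroups of the unipotent radical. So $f$ is
unipotent. Without $v$, its target has dimension $0$, being a fibre product of
two stacks $[P/P]$ over $\CC_d$.

It remains to compute $\dim X-\dim\Gamma$. The space of operators with
$\omega(xu,u)=0$ has the same weights as $\mathfrak{sp}_{2n}$, with the same
multiplicities, except that the long roots are missing. A short root occurs in
$X$ if and only if it occurs in $\Gamma$. The long roots in $\Gamma$ correspond
to the basis vectors of $M\cap V_2$. Thus $\dim X-\dim\Gamma=-(d_1+d_2)$, as
claimed.

Put $j=\dim(M\cap V_e)$, which is $m-d_4$ in case (i) and $m+d_1$ in case (ii).
By base change, the contribution of the stratum is obtained as follows. Restrict
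$A$ along the exact sequences above, and dualize and reorder the factors to get a
complex on $\CC_d$. Induce it to $\CZ_j$, grouping the $X_i$ with $i\le e$ and
those with $i>e$. These operations define $\Theta_d$, resp.\ $\Theta'_d$. Then
apply $I_j[-j]$, and shift by $2(d_1+d_2)$ and by the shift in the definition of
$F_m$, resp.\ $F'_m$. The total shift is
\begin{align*}
-(m-d_4)+2(d_1+d_2)+2m-2n&=m-d_4-2d_3&&\text{in (i)},\\
-(m+d_1)+2(d_1+d_2)+2m&=m+d_1+2d_2&&\text{in (ii)}.
\end{align*}
If $d_3=d_4=0$ in (i), then $(X_1,X_2)=(\gr_1V,\gr_2V)$. If $d_1=d_2=0$ in (ii),
then $(X_3,X_4)=(\gr_3V,\gr_4V)$. In these cases we get the identity functor.
\end{proof}

\section{Perverse sheaves on the exotic symmetric space}

\begin{thm}
There are exact functors $\Phi_m:\CM(\CZ_m)\to\CM(\CX)$ such that
\[
\bigoplus_{m=0}^n\Phi_m:\ \bigoplus_{m=0}^n\CM(\CZ_m)\longrightarrow\CM(\CX)
\]
is an equivalence of categories. The perverse sheaf $\Phi_mA$ is a direct
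summand of $F_mA$, and it is characterized by $\rho\,\Phi_mA\simeq I_mA[m]$.
Moreover $\Hom(\Phi_jA',\Phi_mA[r])=0$ for $r<2|m-j|$.
\end{thm}

The proof occupies 4.2--4.6.

\para
Fix $m$, let $A\in\CM(\CZ_m)$, and put $h=\pH^{-m}\circ\rho$. By Proposition
3.4, $\rho F_mA$ has the single piece $I_mA[m]$ in degree $-m$. Its other pieces
lie in higher degrees, and those in degree $-m+1$ have type $m-1$. Likewise
$\rho F'_mA$ has the single piece $I_mA[m]$ in degree $-m$. Its other pieces lie
in lower degrees, and those in degree $-m-1$ have type $m+1$. Connecting maps
between different types vanish. So we have, functorially in $A$,
\begin{equation}
\rho F_mA\in\DD^{\ge-m},\qquad\rho F'_mA\in\DD^{\le-m},\qquad
hF_mA\simeq I_mA\simeq hF'_mA.\tag{4.2.1}
\end{equation}

By (3.3.1), the truncation map $\rho F'_mA\to I_mA[m]$ is adjoint to a natural
nonzero map (for $A\ne0$)
\[
\beta_A:F'_mA\to F_mA.
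\]
Let $\varepsilon:\rho F_mA\to I_mA[m]$ be the counit. Then
$\pH^{-m}(\varepsilon)\circ h(\beta_A)$ is an isomorphism. Comparing lengths, we
see that $\pH^{-m}(\varepsilon)$ is an isomorphism.

The vector bundle $\gr_2V$ has rank $n-m$ on $\CP_m$ and rank $m$ on $\CP'_m$.
Let $c$ and $c'$ denote multiplication by its top Chern class on these two
stacks. Using (3.3.1), define $\alpha_A$ to be the composite
\[
F_mA\xrightarrow{\ c\ }F_mA[2(n-m)]\xrightarrow{\ \BD\beta_{\BD A}\ }
F'_mA[-2m]\xrightarrow{\ c'\ }F'_mA.
\]
Put $\gamma=\beta\alpha$, an endomorphism of the functor $F_m$ on $\CM(\CZ_m)$.
The algebra $\End(F_mA)$ is finite dimensional, and idempotents split in
$\DD(\CX)$. So $F_mA$ is canonically the direct sum of a complex $\Phi_mA$ on
which $\gamma$ is invertible and a complex on which $\gamma$ is nilpotent. This
decomposition is functorial in $A$. Since $\gamma$ factors through each of the
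complexes below, we have:

\claim{4.2.2}{$\Phi_mA$ is a direct summand of each of $F_mA$,
$F_mA[2(n-m)]$, $F'_mA[-2m]$ and $F'_mA$.}

In particular, by (4.2.1), $\rho\,\Phi_mA$ is concentrated in degree $-m$.

\begin{lem}
The map $h(\gamma)$ is invertible. Hence the projection $F_mA\to\Phi_mA$ becomes
an isomorphism under $h$, and $\rho\,\Phi_mA\simeq I_mA[m]$ functorially.
\end{lem}

\begin{proof}
By (4.2.1) and Theorem 2.4, $h(\gamma)$ is an endomorphism of the identity
functor of $\CM(\CZ_m)$. By Lemma 0.4 we may assume that $A$ is simple and
supported at a point with distinct eigenvalues
$(a_1,\dots,a_m;a_{m+1},\dots,a_n)$. Then $\BD A\simeq A$. The complexes $F_mA$
and $F'_mA$ are supported on $[\Bk^2/SL_2]^n\subset\CX$, whose factors
correspond to the eigenplanes of $x$. The submodule $V_2$ is given by a line in
each eigenplane.

Let $E_+$ be the constant perverse sheaf on $[\Bk^2/SL_2]$, and $E_-$ the simple
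perverse sheaf supported at $0$. On the $i$-th factor, the component of $v$ is
zero, or lies on the chosen line, or is arbitrary. Accordingly we take the direct
image from $\mathbf P^1$, from the blow-up of $\Bk^2$ at $0$, or from
$\mathbf P^1\times\Bk^2$. The projective bundle and blow-up formulas hold for any
coefficients, and give
\begin{align*}
F_mA&\simeq(E_+\oplus E_-)^{\boxtimes m}\boxtimes
(E_-\oplus E_-[-2])^{\boxtimes(n-m)},\\
F'_mA&\simeq(E_+[2]\oplus E_+)^{\boxtimes m}\boxtimes
(E_+\oplus E_-)^{\boxtimes(n-m)}.
\end{align*}
Thus $F'_mA\in\DD^{\le0}$ and $F_mA\in\DD^{\ge0}$. Their zeroth perverse
cohomology sheaves are semisimple and multiplicity free, and their only common
summand is $E=E_+^{\boxtimes m}\boxtimes E_-^{\boxtimes(n-m)}$. Since
$\beta_A\ne0$, the map $\pH^0(\beta_A)$ is an isomorphism on the $E$-components.
By duality the same holds for $\pH^0(\BD\beta_{\BD A})$.

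In both cases $\gr_2V$ is the sum of the tautological line bundles of the
$\mathbf P^1$-factors just described. Its top Chern class is, up to sign, the
class of a point in their product. So $\pH^0(c)$ and $\pH^0(c')$ are
isomorphisms. It follows that $\pH^0(\gamma)$ is invertible on $E$, and
$\Phi_mA\ne0$. By Lemma 3.2, $h\Phi_mA\ne0$. Hence $h(\gamma)$ is a nonzero
endomorphism of the simple object $I_mA$.
\end{proof}

\para
We record three consequences.

\claim{4.4.1}{An isomorphism $\phi:\rho K\to I_mA[m]$ determines an isomorphism
$K\to\Phi_mA$, naturally in $(K,A,\phi)$.}

Indeed, let $\phi':K\to F_mA$ be adjoint to $\phi$. As
$\varepsilon\circ\rho(\phi')=\phi$, the map $h(\phi')$ is an isomorphism. By
Lemma 4.3, the composite $K\to F_mA\to\Phi_mA$ becomes an isomorphism under
$\rho$. Its cone vanishes by Lemma 3.2.

\claim{4.4.2}{If $A$ is simple, then $\BD\Phi_mA\simeq\Phi_m\BD A$.}

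By (4.2.2) and (3.3.1), $\BD\Phi_mA$ is a nonzero direct summand of both
$F_m\BD A$ and $F'_m\BD A$. By (4.2.1) and Lemma 3.2, $\rho\,\BD\Phi_mA$ is then
a nonzero summand of the shifted simple object $I_m\BD A[m]$. Now apply (4.4.1).

\claim{4.4.3}{Let $A,A'$ be simple. Then $\Hom(\Phi_jA',\Phi_mA[r])=0$ for
$r<2|m-j|$, and also for $r=0$ if $j=m$ and $A'\not\simeq A$.}

This group is a direct summand of
\[
\Hom(\Phi_jA',F_mA[r])\simeq\Hom(I_jA',I_mA[m-j+r]).
\]
For $j\ge m$ the assertion follows from (2.2.1) and (2.2.2). The case $j<m$
reduces to this one by (4.4.2).

\para
We show that the $\Phi_mA$ with $A$ simple are exactly the simple perverse
sheaves on $\CX$. By (4.4.3) it suffices to check conditions (i) and (ii) of
Lemma 0.3.

Let $Z\subset\CX$ be closed and irreducible. Since $\iota$ is bijective on
points, for every sufficiently small dense open $U\subset Z$ the reduced stack
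$\iota\iv U$ is smooth, irreducible and flat over $U$. The fibres of $\iota$ are
irreducible, so a connected \'etale cover of $U$ stays connected over
$\iota\iv U$. Therefore $\iota^*$ is fully faithful on local systems on $U$, and
it preserves irreducibility.

Let $A$ be simple. Let $Z$ be the support of $\Phi_mA$ and $Z'$ that of $I_mA$.
By Lemmas 3.2 and 4.3 we have $\iota\iv U\subset Z'\subset\iota\iv Z$ for small
dense open $U\subset Z$. So $Z$ is the closure of $\iota(Z')$, and is
irreducible. On $\iota\iv U$ we have
\begin{equation}
\iota^*\Phi_mA[2u]\simeq I_mA[m].\tag{4.5.1}
\end{equation}
After shrinking $U$, it follows that $\Phi_mA|_U$ is an irreducible local system
placed in a single perverse degree $b$, and that $b$ depends only on $m$ and
$Z'$. Replacing $A$ by $\BD A$ does not change $Z'$, while by (4.4.2) it changes
$b$ into $-b$. Hence $b=0$, which proves (i).

Conversely, let $\IC(U,\CF)$ be a simple perverse sheaf on $\CX$, with $U$
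small. By Theorem 2.4, the simple perverse sheaf $\IC(\iota\iv U,\iota^*\CF)$ is
some $I_mA$. Then $\Phi_mA$ has support $\overline U$. By (4.5.1) and full
faithfulness of $\iota^*$, its generic local system is $\CF$. This proves (ii).

\para
Let $\CM_m(\CX)$ consist of the perverse sheaves all of whose constituents are
of the form $\Phi_mA$. By (4.4.3), $\Ext^1$ vanishes between simple objects with
different $m$. So $\CM(\CX)=\bigoplus_m\CM_m(\CX)$. Since $\CM_m(\CY)$ is closed
under extensions, $\rho[-m]$ maps $\CM_m(\CX)$ into $\CM_m(\CY)$. We obtain an
exact functor $\Psi_m:\CM_m(\CX)\to\CM(\CZ_m)$ with $I_m\Psi_m\simeq\rho[-m]$.

For $K\in\DD(\CX)$, consider the spectral sequence
$\pH^a\rho(\pH^bK)\Rightarrow\pH^{a+b}\rho K$. Its $(a,b)$-term has type $-a$,
so all its differentials vanish. Hence:

\claim{4.6.1}{For simple $A$, the multiplicity of $\Phi_mA$ in $\pH^bK$ equals
the multiplicity of $I_mA$ in $\pH^{b-m}\rho K$.}

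Taking $K=\Phi_mA$ with $A$ an arbitrary perverse sheaf, we see from Lemma 4.3
that $\Phi_mA\in\CM_m(\CX)$ and that $\Psi_m\Phi_m\simeq\mathrm{id}$. By (4.4.1),
$\Phi_m\Psi_m\simeq\mathrm{id}$. The last assertion of Theorem 4.1 follows from
(4.4.3) by induction on the lengths. The theorem is proved.\qed

\begin{rem}
(i) The bound $2|m-j|$ is attained for $n=1$, since $\Hom(E_-,E_+[2])\ne0$. In
particular the decomposition does not extend to $\DD(\CX)$.

(ii) The equivalence restricts to the unipotent loci. There it sends
$\IC(\CO_\mu)\boxtimes\IC(\CO_\nu)$ to $\IC(\CO_{\mu;\nu})$, in the notation of
[AH]. The functors $I_m$ and $\rho$ commute with modular reduction on
Grothendieck groups, and $\rho$ is injective on these groups. So on both the
exotic and the enhanced unipotent variety the decomposition numbers, in the sense
of [J], are $d_{(\mu;\nu),(\mu';\nu')}=d_{\mu\mu'}d_{\nu\nu'}$ if $|\mu|=|\mu'|$,
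and $0$ otherwise. Here $d_{\mu\mu'}$ are the decomposition numbers for the
unipotent variety of a general linear group.
\end{rem}

\section{Classification of character sheaves}

\para
From now on $\Bk=\bar{\mathbf F}_p$, where $p$ is any prime other than $l$. A
\emph{Kummer} local system on a torus is a rank one local system of finite order
prime to $p$. Each of $\CX$, $\CY$, $\CC_\Bn$ has the form
$\CS=[H\backslash(G\times V)/H]$, where only the left copy of $H$ acts on $V$.
The triples $(G,H,V)$ are, respectively,
\[
(GL_{2n},Sp_{2n},\Bk^{2n}),\quad(GL_n\times GL_n,GL_n,\Bk^n),\quad(L\times L,L,0),
\]
where $L=\prod GL_{n_i}$ and the last two embeddings are diagonal.

We recall the definition of [SS3, 3.2], which makes sense for all $p$ and
$\Lambda$. Let $B=T_GU$ be a Borel subgroup of $G$ such that $B\cap H$ is a Borel
subgroup of $H$. Let $K$ be a complex on $G/U\times V\times G/U$, equivariant for
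$H\times H$ and for the diagonal right action of $T_G$. Call $K$
\emph{monodromic} if each of its constituents $E$ satisfies
$a^*E\simeq\CE\boxtimes E$ for some Kummer local system $\CE$ on $T_G$, where $a$
is the right action on the first factor. This property is preserved by $f^*$ and
$f_!$ for equivariant maps $f$. Pull $K$ back along $(g,v,y)\mapsto(gy,v,y)$,
descend it to $G\times V\times G/B$, and take the direct image on $G\times V$.
The result is an object $\Ch K$ of $\DD(\CS)$. The \emph{character sheaves} on
$\CS$ are the constituents of the $\Ch K$ with $K$ monodromic.

\para
For a Kummer local system $\CE$ on $T$, regarded as a perverse sheaf on $[T/T]$,
the \emph{principal series complexes} are
\[
\ind\CE\ \text{ on }\CC_\Bn,\qquad I_m\ind\CE\ \text{ on }\CY,\qquad
F_m\ind\CE\ \text{ on }\CX.
\]
Up to shift, the last two are the complexes $K_{m,T,\CE}$ of [SS3] with $m\le n$.
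The stratification in the proof of Lemma 2.2, without $v$, shows that
$\res\ind\CE$ has pieces $\ind(w^*\CE)$, for certain permutations $w$ including
the identity. Together with (0.2.1) this gives:

\claim{5.2.1}{On the stacks $\CC_\Bn$, the class of complexes all of whose
constituents occur in principal series complexes is stable under $\ind$, $\res$,
permutation of factors and duality of modules.}

The next lemma adapts Proposition 4.6, Lemma 5.6 and (3.3.2) of [SS3]. We include
the arguments, to show that they do not depend on $p$ or $\Lambda$.

\begin{lem}
\begin{enumerate}
\item The constituents of the principal series complexes are character sheaves.
\item Let $R$ be one of the functors $\res$, $R_m$, $R_m\rho$, and let $K$ be
monodromic. Then the constituents of $R\,\Ch K$ are character sheaves.
\item A character sheaf $E$ on $\CC_\Bn$ satisfies $a^*E\simeq\CE\boxtimes E$,
where $a$ is translation by the centre of $L$ and $\CE$ is a Kummer local system
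on the centre.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $B_H=B\cap H$, and let $W$ be the $m$-dimensional $B_H$-stable subspace
of $V$ (zero for $\CC_\Bn$). The set of $(g_1U,v,g_2U)$ with $g_i\in HB$ and $v$
in the translate of $W$ determined by $g_1B\in H/B_H$ is closed. Its quotient by
$H\times H$ and $T_G$ maps to $[B_H\backslash T_G/B_H]$, and hence to $[T/T]$.
Let $K$ be the pull-back of $\CE$, extended by zero. It is monodromic, and
$\Ch K$ is the direct image of the pull-back of $\CE$ along
$[B_H\backslash(B\times W)/B_H]\to\CS$. Up to shift, this is the principal series
complex.

(ii) Up to shift, $R$ is given by inverse image and $!$-direct image in a diagram
\[
[H\backslash(G\times V)/H]\leftarrow[Q\backslash(P\times W)/Q]\to
[\bar Q\backslash\bar P/\bar Q].
\]
Here $P\subset G$ is the stabilizer of the relevant flag, $\bar P=P/U_P$ is its
Levi quotient, $Q=P\cap H$ has image $\bar Q$ in $\bar P$, and $W$ is the
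subspace in which $v$ is required to lie. Stratify $G/B$ by $P$-orbits, and let
$O\subset G/U$ be the preimage of one orbit. The quotient of $O$ by $U_P$ is
$\bar P/\bar U$, where $\bar U$ is a maximal unipotent subgroup of $\bar P$. Let
$K_O$ be the $!$-direct image of $K|_{O\times W\times O}$ on $(\bar P/\bar U)^2$,
taken on the quotient stacks. It is monodromic. The map
\[
P\times W\times O\to(O\times W\times O)\times_{(\bar P/\bar U)^2}
(\bar P\times\bar P/\bar U),\quad(g,v,y)\mapsto(gy,v,y;\bar g,\bar y),
\]
is an affine space bundle with fibre $U_P\cap yUy\iv$. By base change,
$R\,\Ch K$ has as pieces shifts of the complexes $\Ch K_O$.

(iii) We may assume that $E$ is a constituent of $\Ch K$ with $K$ simple. The
centre of $G$ acts on the first copy of $G/U$ through $T_G$, and the maps
defining $\Ch$ are equivariant for this action. So $\Ch K$ has the stated
property, and it passes to constituents.
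\end{proof}

For $\Lambda=\Ql$ the following is Lusztig's classification for general linear
groups. The use of the Fourier transform on cuspidal sheaves follows [Mi] and
[AHJR].

\begin{prop}
Every character sheaf on $\CC_\Bn$ is a constituent of some $\ind\CE$.
\end{prop}

\begin{proof}
We use induction on $\dim L$. Let $E$ be a character sheaf. Suppose that
$\res E\ne0$ for some proper refinement of $\Bn$. A simple quotient $E'$ of
$\res E$ is a character sheaf, by (0.2.1) and Lemma 5.3(ii). By adjunction $E$
embeds in $\ind E'$, and we conclude by induction and (5.2.1).

So we may assume that $E$ is \emph{cuspidal}, meaning that all its proper
restrictions vanish. If $M'$ and $M''$ have no common eigenvalue, the stalk of a
restriction at $(M',M'')$ is the stalk at $M'\oplus M''$. Hence $E$ is supported
on the product of the centre and the unipotent variety. By Lemma 5.3(iii), it is
the external product of a Kummer local system on the centre and a sheaf
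$\IC(\CO)$. It is thus an external product over the factors of $L$, and we may
assume that $L=GL_n$. The group of Kummer local systems on $\mathbf G_m$ is
divisible. After twisting by a local system pulled back by the determinant, we
may therefore assume that $E=\Lambda[1]\boxtimes\IC(\CO)$, with $\IC(\CO)$
cuspidal.

Identify unipotent classes with nilpotent orbits by $x\mapsto x-1$. Then $E$ is
the restriction to $GL_n\subset\mathfrak{gl}_n$ of the sheaf
$E_\CO=\Lambda[1]\boxtimes\IC(\CO)$ supported on $\Bk\cdot1+\overline\CO$. The
Fourier--Deligne transform for the trace form is a $t$-exact equivalence which
commutes with $\ind$ and $\res$ on Lie algebras ([Mi], [Sa]).

Let $\CO_1$ be a nilpotent orbit with $\IC(\CO_1)$ cuspidal. The transform of
$\IC(\CO_1)$ is simple and cuspidal. It is invariant under translation by
scalars, since $\overline\CO_1$ consists of matrices of trace zero. By the
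argument above it equals $E_{\CO_2}$, with $\IC(\CO_2)$ cuspidal. The map
$\CO_1\mapsto\CO_2$ is an injection of a finite set into itself. So $E_\CO$ is
the transform of some $\IC(\CO_1)$. By (0.2.2), $\IC(\CO_1)$ is a constituent of
$\ind\delta_0$. Hence $E_\CO$ is a constituent of the complex induced from the
constant sheaf on $\operatorname{Lie}T$. Restricting to $GL_n$ proves the
proposition.
\end{proof}

\begin{thm}
Let $A\in\CM(\CZ_m)$ be simple, and let $E=I_mA$ on $\CY$ or $E=\Phi_mA$ on
$\CX$. The following conditions are equivalent.
\begin{enumerate}
\item $E$ is a character sheaf.
\item $A$ is a character sheaf.
\item $E$ is a constituent of a principal series complex.
\end{enumerate}
On $\CX$, the complexes $F_n\ind\CE$ suffice in {\rm(iii)}.
\end{thm}

\begin{proof}
By Lemma 5.3(i), (iii) implies (i).

We show that (i) implies (ii). Call a complex on $\CZ_j$ \emph{good} if its
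constituents are character sheaves. Call a complex on $\CY$ good if its
constituents are of the form $I_jA'$ with $A'$ good. By Lemma 2.2, (5.2.1) and
Proposition 5.4, each $R_j$ preserves good complexes. We claim that conversely:

\claim{5.5.1}{If $N\in\DD(\CY)$ and $R_jN$ is good for all $j$, then $N$ is
good.}

Otherwise, let $b$ be maximal such that $\pH^bN$ is not good. Replace $N$ by its
truncation in degrees $\le b$, and then by the fibre of the map to $N'[-b]$,
where $N'$ is the largest good quotient of $\pH^bN$. All $R_jN$ remain good. Now
$\pH^bN$ has a simple quotient $I_jA'$ with $A'$ not good. The functor $R_j$ is
right $t$-exact, being left adjoint to a $t$-exact functor. So adjunction makes
$A'$ a quotient of $\pH^bR_jN$. This contradiction proves (5.5.1).

Let $K$ be monodromic. By Lemma 5.3(ii) and (5.5.1), $\Ch K$ is good in the
enhanced case, and $\rho\,\Ch K$ is good in the exotic case. This gives (ii),
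using (4.6.1) in the exotic case.

Finally assume (ii). By Proposition 5.4, $A$ is a constituent of some $\ind\CE$
on $\CZ_m$. Then $I_mA$ is a constituent of $I_m\ind\CE$. For $\CX$, apply
Proposition 3.4(i) to $F_n$. The complex $\rho F_n\ind\CE'$ has exactly one piece
of each type, so no cancellation occurs between its pieces. The piece of type $m$
is $I_m(\Theta\ind\CE')[m]$, where $\Theta$ is restriction to $\CZ_m$ followed by
duality of modules on the second factor. By 5.2, $\Theta\ind\CE'$ has $\ind\CE$
as a subquotient for a suitable permutation $\CE'$ of $\CE$. By (4.6.1),
$\Phi_mA$ is a constituent of $F_n\ind\CE'$.
\end{proof}

\begin{cor}
Let $\Lambda=\Ql$, and give $\CS=\CX$ or $\CY$ its standard
$\mathbf F_q$-structure, for any power $q$ of $p$. The characteristic functions
of the Frobenius-stable character sheaves form a basis of the space $C(\CS)$ of
functions on the isomorphism classes in $\CS(\mathbf F_q)$.
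\end{cor}

\begin{proof}
The corresponding statement for $\CZ_m$ is Lusztig's theorem [L2, Theorem 25.2],
which for general linear groups holds for all $q$. The functors $I_m$ and $\rho$
commute with Frobenius, and they induce linear maps
\[
\bigoplus_mC(\CZ_m)\longrightarrow C(\CY)\longleftarrow C(\CX).
\]
By Theorems 2.4, 4.1 and 5.5, these maps match the characteristic functions in
question, up to nonzero scalars. It remains to see that they are bijective. All
automorphism groups are connected. So by Lang's theorem the three spaces have
bases of delta functions indexed by the Frobenius-stable points, and these points
correspond under (1.1.1) and Lemma 1.3. By the proofs of Lemmas 2.3 and 3.2, the
two maps are triangular for the closure orders of $\CY$ and $\CX$ respectively,
with nonzero diagonal entries.
\end{proof}

\begin{rem}
In Theorem 5.5(iii), ``constituent'' cannot be replaced by ``direct summand''
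when $\Lambda=\Fl$ and $l\le n$. The constant perverse sheaf $I_n\Lambda$ on
$\CY$ is a character sheaf. If it were a summand of $I_m\ind\CE$, then $m=n$, and
$\CE$ would be trivial by adjunction. Over $\CC_n^{\rm rs}$, the trivial
representation of the symmetric group would then be a summand of the regular
representation, which is false for $l\le n$.
\end{rem}

\begin{thebibliography}{AHJR}
\bibitem[AH]{AH} P. Achar and A. Henderson; Orbit closures in the enhanced
nilpotent cone, Adv. Math. {\bf 219} (2008), 27--62.
\bibitem[AHJR]{AHJR} P. Achar, A. Henderson, D. Juteau and S. Riche; Modular
generalized Springer correspondence I: the general linear group,
arXiv:1307.2702.
\bibitem[BY]{BY} R. Bezrukavnikov and A. Yom Din; On parabolic restriction of
perverse sheaves, arXiv:1810.03297.
\bibitem[B]{B} T. Braden; Hyperbolic localization of intersection cohomology,
Transform. Groups {\bf 8} (2003), 209--216.
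\bibitem[FGT]{FGT} M. Finkelberg, V. Ginzburg and R. Travkin; Mirabolic affine
Grassmannian and character sheaves, Selecta Math. {\bf 14} (2009), 607--628.
\bibitem[Gi]{Gi} V. Ginzburg; Admissible modules on a symmetric space,
Ast\'erisque {\bf 173--174} (1989), 199--255.
\bibitem[Gu]{Gu} S. Gunningham; Generalized Springer theory for $D$-modules on a
reductive Lie algebra, arXiv:1510.02452.
\bibitem[HT]{HT} A. Henderson and P. Trapa; The exotic Robinson--Schensted
correspondence, J. Algebra {\bf 370} (2012), 32--45.
\bibitem[J]{J} D. Juteau; Decomposition numbers for perverse sheaves, Ann. Inst.
Fourier {\bf 59} (2009), 1177--1229.
\bibitem[Ka1]{Ka1} S. Kato; An exotic Deligne--Langlands correspondence for
symplectic groups, Duke Math. J. {\bf 148} (2009).
\bibitem[Ka2]{Ka2} S. Kato; Deformations of nilpotent cones and Springer
correspondences, Amer. J. Math. {\bf 133} (2011), 519--553.
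\bibitem[LL]{LL} G. Laumon and E. Letellier; On the derived Lusztig
correspondence, arXiv:2011.13768.
\bibitem[L1]{L1} G. Lusztig; Intersection cohomology complexes on a reductive
group, Invent. Math. {\bf 75} (1984), 205--272.
\bibitem[L2]{L2} G. Lusztig; Character sheaves V, Adv. Math. {\bf 61} (1986),
103--155.
\bibitem[Mi]{Mi} I. Mirkovi\'c; Character sheaves on reductive Lie algebras,
arXiv:math/0411532.
\bibitem[R]{R} T. Richarz; Spaces with $\mathbf G_m$-action, hyperbolic
localization and nearby cycles, J. Algebraic Geom. {\bf 28} (2019), 251--289.
\bibitem[Sa]{Sa} C. Sandvik; Modular character sheaves on reductive Lie algebras,
arXiv:2407.14678.
\bibitem[SS1]{SS1} T. Shoji and K. Sorlin; Exotic symmetric space over a finite
field, I, Transform. Groups {\bf 18} (2013), 877--929.
\bibitem[SS2]{SS2} T. Shoji and K. Sorlin; Exotic symmetric space over a finite
field, II, Transform. Groups {\bf 19} (2014), 887--926.
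\bibitem[SS3]{SS3} T. Shoji and K. Sorlin; Exotic symmetric space over a finite
field, III, arXiv:1304.7554.
\bibitem[T]{T} R. Travkin; Mirabolic Robinson--Schensted--Knuth correspondence,
Selecta Math. {\bf 14} (2009), 727--758.
\end{thebibliography}
\end{document}
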